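\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{{\overline p}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conj}{\operatorname{Conj}}

\begin{document}

\title{A square-root bound for monotone real rational curves through conjugation-invariant configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welschinger invariants bound from below the number of real rational plane curves through a conjugation-invariant configuration of points. We prove an upper bound, valid for every generic configuration, for those curves which have no solitary node and no real tangent through a given point. These include all curves hyperbolic with respect to that point. The curves fall into combinatorial types, and the sum of the squares of their numbers over all types is at most the Gromov-Witten invariant. In degree $d$, with $r'$ real points and $r''$ conjugate pairs, there are therefore at most $A^d d^{r'+r''}$ such curves, and the exponent $r'+r''$ is optimal. The proof joins a half of one real curve to the opposite half of another, and makes all the resulting spheres holomorphic for a single almost complex structure.
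\end{abstract}

\maketitle

\section*{Introduction}

Of the $N_d$ rational plane curves of degree $d$ through $3d-1$ generic points, how many can be real when the configuration is invariant under complex conjugation? Welschinger invariants give a lower bound which is independent of the configuration and depends on the number of its imaginary points. This paper concerns upper bounds with the same two properties.

\medskip
\noindent{\bf Bounds for the number of real curves.} Let $\op\subset\PP^2$ consist of $r'$ real points and $r''$ pairs of imaginary conjugate points, where
$$r'+2r''=3d-1\ .$$
We call $\op$ {\it generic} if exactly $N_d$ rational curves of degree $d$ pass through it, all of them irreducible, nodal, and non-singular at the points of $\op$. By Welschinger's theorem \cite{W1}, the number $R_d(\op)$ of real curves among them satisfies
\begin{equation}|W_{r''}(d)|\le R_d(\op)\le N_d\ ,\label{e0}\end{equation}
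where $W_{r''}(d)$ is the Welschinger invariant.

The left-hand side of (\ref{e0}) has been computed tropically \cite{M,Sh} and recursively \cite{Ch,HS}. Itenberg, Kharlamov and Shustin \cite{IKS1,IKS2} proved that $W_0(d)$ is positive and that $\log W_0(d)\sim\log N_d\sim 3d\log d$. On the hyperboloid they treated any proportion of imaginary points: for the $n$-th multiple of an ample class, the invariant is at least $n^{r'+r''+o(n)}$ (see the introduction to \cite{Sh}). In that estimate a conjugate pair contributes as much as one real point, whereas in the complex count it contributes as much as two.

Less is known about the right-hand side of (\ref{e0}). It is attained for cubics through eight suitable real points \cite{DK,So}. Tropical correspondence theorems describe the real curves only for configurations close to a tropical limit. We know of no published improvement of the upper bound which holds for all generic configurations in the plane.

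\medskip
\noindent{\bf Monotone curves.} Fix a point $O\in\R P^2$. We call a real rational nodal curve $C$ {\it monotone} (with respect to $O$) if
\begin{itemize}
\item $C$ has real points, but no solitary nodes;
\item $O\notin C$, and no real branch of $C$ is tangent to a line through $O$.
\end{itemize}
The real part of such a curve turns around $O$ without changing direction. The basic examples are the curves {\it hyperbolic} with respect to $O$, which miss $O$ and meet every real line through $O$ only on their real branches (cf. \cite{HV}).

To a monotone curve through $\op$ we assign a {\it type} (section \ref{s11}). It records how many times the real part turns around $O$, on which turn it meets each real point of $\op$, and which point of each conjugate pair lies on the positive half of the curve. Denote by $M_\tau(\op,O)$ the number of monotone curves of degree $d$ and type $\tau$ through $\op$, and put $M_d(\op,O)=\sum_\tau M_\tau(\op,O)$. Our main result is

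\begin{theorem}\label{t1}
For every $d\ge1$, every generic conjugation-invariant configuration $\op$ of $3d-1$ points, and every $O\in\R P^2$,
\begin{equation}\sum_\tau M_\tau(\op,O)^2\le N_d\ .\label{e1}\end{equation}
In particular, $M_d(\op,O)^2\le 2^{r''}d^{\,r'+1}N_d$.
\end{theorem}

The points of $\op$ may cluster at any number of scales, or lie arbitrarily close to any curve.

\medskip
\noindent{\bf Applications.}

\medskip
{\it A. Hyperbolic curves.} If $r'\le1$, all curves hyperbolic with respect to $O$ have the same type.

\begin{corollary}\label{c1}
Through a generic conjugation-invariant configuration of $3d-1$ points, at most one of them real, there pass at most $\sqrt{N_d}$ rational curves of degree $d$ which are hyperbolic with respect to a given point.
\end{corollary}

\medskip
{\it B. The asymptotics of the maximum.} Theorem \ref{t1} gives the correct logarithmic order for every proportion of imaginary points.

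\begin{theorem}\label{t2}
(1) There is an absolute constant $A$ such that $M_d(\op,O)\le A^d d^{\,r'+r''}$ for all $d$, all generic $\op$ and all $O$.

(2) As $d\to\infty$, uniformly in $r''$,
$$\log\max_{\op}M_d(\op,O)=(r'+r'')\log d+{\mathcal O}(d\log\log d)\ ,$$
where the maximum is taken over generic configurations with $r''$ conjugate pairs. The same formula holds if only hyperbolic curves are counted.
\end{theorem}

Thus, for real configurations, monotone curves can be as numerous as all complex curves in the logarithmic scale. Each conjugate pair costs a factor $d$, and no choice of configuration avoids this loss. The exponent $r'+r''$ is the one appearing in the lower bound for the hyperboloid quoted above. We expect it to govern all real curves.

\begin{conjecture}\label{con}
There is an absolute constant $A$ such that $R_d(\op)\le A^d d^{\,r'+r''}$ for all generic $\op$.
\end{conjecture}

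We have not proved this conjecture. Both conditions in the definition of a monotone curve are used in our argument (see Remark \ref{r1}), and our results do not decide whether all $N_d$ curves can be real.

\medskip
\noindent{\bf The method.} Given two monotone curves of the same type, we join the positive half of the first to the negative half of the second. The two real parts may be far apart. We bridge the gap by changing the complex structure in a thin neighborhood of $\R P^2$, so that it shears strongly along the real lines through $O$. The shear does not depend on the pair of curves. Hence all the joined spheres solve one pseudo-holomorphic interpolation problem, and each of them counts positively in $N_d$.

The positivity is automatic transversality \cite{G,HLS}. The closest earlier construction is Welschinger's stretching of a neck along the real locus \cite{W2}, with which he proved the sharpness of his lower bound in certain cases with at most one real point. Large zeroth order terms in Cauchy-Riemann operators go back to Taubes \cite{T}. The form of (\ref{e1}) is that of reflection positivity in statistical mechanics. The lower bound in Theorem \ref{t2} uses the device, taken from \cite{IKS2}, of splitting multiple points of a curve into clusters of simple ones.

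\medskip
\noindent{\bf Organization of the material.} Section \ref{s1} describes the halves of monotone curves and their deformations. In section \ref{s2} we introduce the sheared almost complex structures and prove the estimate on which the construction rests. Theorem \ref{t1} is proved in section \ref{s3}, and the applications in section \ref{s4}.

\section{Monotone curves and their halves}\label{s1}

\subsection{Basic definitions and notation}\label{s11}
Choose real coordinates with $O=(0:0:1)$, and put $Y=\PP^2\setminus\{O\}$. The projection
$$\pr:Y\to\PP^1,\qquad(x_0:x_1:x_2)\mapsto(x_0:x_1)\ ,$$
makes $Y$ the total space of the line bundle ${\mathcal L}$ of degree one. A map from a surface to $Y$ is therefore a pair $(g,w)$, where $g$ is a map to $\PP^1$ and $w$ is a section of $g^*{\mathcal L}$. Outside the two fibres over $(1:\pm i)$ we use the coordinates
\begin{equation}(\zeta,w)\mapsto(\cos\zeta:\sin\zeta:w),\qquad\zeta=\theta+i\eta,\qquad(\zeta,w)\sim(\zeta+\pi,-w)\ .\label{e2}\end{equation}
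The real points of $Y$ are given by $\eta=\im w=0$.

Let $C$ be a monotone curve of degree $d$ through a generic configuration $\op$. Write its normalization as a real map $f=(g,w_C):\PP^1\to Y$, and denote by $S$ the real circle of the source. The map $g$ has degree $d$. Monotonicity means that
\begin{equation}f^{-1}(\R P^2)=S\quad\text{and}\quad g\ \text{has no critical point on}\ S\ .\label{e3}\end{equation}
So $g:S\to\R P^1$ is a covering of some degree $b$, $1\le b\le d$. For small $c>0$, the circle $S$ has a collar
$$U=\{\zeta\in\C/b\pi\Z\ :\ |\eta|\le2c\}\ ,$$
on which $g(\zeta)=(\cos\zeta:\sin\zeta)$. The coordinate $\zeta$ is unique up to adding a multiple of $\pi$. A section of $g^*{\mathcal L}$ over $U$ is a function satisfying
\begin{equation}w(\zeta+b\pi)=(-1)^bw(\zeta)\ .\label{e4}\end{equation}

The {\it positive half} $H$ of $C$ is the closed disc in $\PP^1$ which is bounded by $S$ and contains the part $\eta\ge0$ of the collar. We refer to the preimages of the points of $\op$ as the marked points. Those of the real points are $\theta_1,\dots,\theta_{r'}\in S=\R/b\pi\Z$. Exactly one point of each conjugate pair has its preimage in $H$. The {\it type} of $C$ consists of
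\begin{itemize}
\item the number $b$;
\item the sequence $(\theta_1,\dots,\theta_{r'})$, up to a common shift by a multiple of $\pi$;
\item the set of the $r''$ imaginary points of $\op$ lying on $f(H)$.
\end{itemize}
Since $\op$ and $O$ determine each $\theta_j$ modulo $\pi$, the number of types is at most
\begin{equation}2^{r''}d^{\,r'+1}\ .\label{e5}\end{equation}

\subsection{Deformations of a half}\label{s12}
We shall use the following standard fact.

\begin{lemma}\label{l1}
Let $f:\PP^1\to\PP^2$ be an immersion of degree $d$, with $3d-1$ distinct marked points on the source. Then the evaluation map from the moduli space of marked maps to $(\PP^2)^{3d-1}$ is biholomorphic near $f$.
\end{lemma}

\begin{proof}
Both spaces are smooth of dimension $6d-2$. A vector in the kernel of the differential gives a section of the normal bundle of $f$ vanishing at the marked points. This bundle has degree $3d-2$, so the section is zero. As $f$ is an immersion, the marked points do not move either.
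\end{proof}

A small displacement of $O$ keeps monotone curves monotone, and preserves their partition into types. In proving Theorem \ref{t1} we may thus move $O$ off the finitely many inflectional tangents and tangents at points of $\op$. From now on, for each monotone curve, the critical points of $g$ are simple and are not marked. There are $d-1$ of them in $H$.

Around these points choose disjoint small discs $V_1,\dots,V_{d-1}\subset H\setminus U$, free of marked points, on which $g$ has the form $z=t^2$ in local coordinates. For small $v=(v_m)\in\C^{d-1}$, replace each $V_m$ by the double cover $t^2=z-v_m$ of the disc $g(V_m)$. We obtain a smooth family of discs $H(v)$ with holomorphic maps to $\PP^1$, again denoted by $g$. Outside the discs $V_m$ they are all identified with $H$. In particular, they carry the same collar and the same marked points.

Let $E(v)$ be the real vector space of holomorphic sections of $g^*{\mathcal L}$ over $H(v)$ which are continuous up to $S$ and real on $S$. The double of $H(v)$ is a sphere mapped to $\PP^1$ with degree $d$. By Schwarz reflection, $E(v)$ is the space of real sections of a line bundle of degree $d$ on this sphere. So the spaces $E(v)$ form a vector bundle of rank $d+1$, whose total space has dimension $3d-1$. On it we define
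$$\Phi_C(v,w)=\big(w(t)-w_C(t)\big)_{t}\in\R^{r'}\times\C^{r''}\cong\R^{3d-1}\ ,$$
where $t$ runs over the marked points in $H$, and the fibres at these points are trivialized once and for all.

\begin{lemma}\label{l2}
The continuous map $\Phi_C$ vanishes at $(0,w_C)$ and is injective in a neighborhood of this point.
\end{lemma}

\begin{proof}
Doubling $(g,w)$ gives a real marked map close to $f$. The projections to $\PP^1$ of the images of its marked points do not depend on $(v,w)$. Hence $\Phi_C(v,w)$ determines all $3d-1$ images, and by Lemma \ref{l1} it determines the marked map. The latter determines the critical values of $g$, that is $v$, and then $w$.
\end{proof}

\section{Sheared almost complex structures}\label{s2}

\subsection{The interpolation problem}\label{s21}
For large $\kappa>0$ put $\delta=\kappa^{-2}$, and choose a smooth even function $\rho=\rho_\kappa\ge0$ on $\R$ with
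$$\operatorname{supp}\rho\subset[-\delta,\delta],\qquad\int\rho(\eta)\,d\eta=\kappa\ .$$
Let $h:\C\to\R$ be a smooth odd function with compact support. The vertical vector field
$$X=\rho(\eta)h(w)\frac{\partial}{\partial\re w}$$
is compatible with the identification in (\ref{e2}), and has compact support in $Y$. Define an almost complex structure $J=J_{\kappa,h}$ on $Y$ to be the standard one on the fibres of $\pr$, and to satisfy
$$J\partial_\theta=\partial_\eta+X,\qquad J\partial_\eta=-\partial_\theta-iX\ .$$
It is standard outside the support of $X$, and $\pr$ is $J$-holomorphic. A graph $w=w(\theta,\eta)$ is $J$-holomorphic if and only if
\begin{equation}w_\eta=iw_\theta+\rho(\eta)h(w)\ .\label{e6}\end{equation}

\begin{lemma}\label{l3}
At most $N_d$ immersed $J$-holomorphic spheres in $Y$ have degree $d$ over $\PP^1$ and pass through $\op$.
\end{lemma}

\begin{proof}
Extend $J$ by the standard structure to the blow-up $\widehat Y$ of $\PP^2$ at $O$. Let $\omega$ and $\sigma$ be K\"ahler forms on $\widehat Y$ and $\PP^1$. Since $\pr$ is $J$-holomorphic and $\omega$ tames $J$ on the fibres, the K\"ahler form $\omega+B\pr^*\sigma$ tames $J$ for large $B$. The spheres in question miss the exceptional curve, so their class is $d$ times the pull-back of a line. The genus zero Gromov-Witten invariant of $\widehat Y$ in this class, with $3d-1$ point constraints, is $N_d$ \cite{GP}.

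For any tame structure, consider an immersed holomorphic sphere in this class with marked preimages of the points of $\op$. Its deformations are governed by a real linear Cauchy-Riemann operator on the normal bundle, which has degree $3d-2$. On sections vanishing at the $3d-1$ marked points this operator has index zero. It is injective there, because all zeros of a non-trivial solution are isolated and have positive index \cite{HLS}. The same holds along the linear homotopy to the complex linear part of the operator. Thus the sphere is a regular solution of the interpolation problem, and has sign $+1$.

Consequently, any finite set of our spheres persists under a small perturbation of $J$ to a generic tame structure. For the latter all solutions are immersed, and their signed number is the Gromov-Witten invariant (see \cite{MS,W1}). All signs being positive, the finite set has at most $N_d$ elements.
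\end{proof}

\subsection{An estimate on the collar}\label{s22}
We shall use (\ref{e6}) only where $h(w)=\im w$. There it is linear:
\begin{equation}w_\eta=iw_\theta+\rho(\eta)\im w\ .\label{e7}\end{equation}
Writing $w=a+iu$ with real $a,u$, we get
\begin{equation}a_\eta=-u_\theta+\rho u,\qquad u_\eta=a_\theta\ .\label{e8}\end{equation}
The next lemma says that, for large $\kappa$, a bounded solution is almost real on $S$, while its real part may jump across $S$ by approximately $\kappa u$.

\begin{lemma}\label{l4}
Assume that $\kappa\ge1$ and $\delta\le c/2$. Let $w=a+iu$ satisfy (\ref{e4}) and (\ref{e7}) on $U$, and let $|w|\le1$ on $\partial U$. Then, with a constant $K$ depending only on $b$ and $c$,
\begin{enumerate}
\item[(i)] $|w|+|w_\theta|\le K$ for $|\eta|\le c$;
\item[(ii)] $|u|\le K(\kappa^{-1}+|\eta|)$ for $|\eta|\le c$;
\item[(iii)] $\big|a(\theta,0)\pm\frac{\kappa}{2}u(\theta,0)-a(\theta,\pm\eta)\big|\le K(\kappa^{-1}+\eta)$ for $\delta\le\eta\le c$.
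\end{enumerate}
\end{lemma}

\begin{proof}
The letter $K$ will denote various constants depending only on $b$ and $c$.

\medskip
{\it Step 1}. Expand $a=\sum a_k(\eta)e^{ik\theta}$ and $u=\sum u_k(\eta)e^{ik\theta}$, where $k\in\frac1b\Z$. By (\ref{e8}),
\begin{equation}u_k'=ika_k,\qquad a_k'=(\rho-ik)u_k,\qquad u_k''=(k^2+ik\rho)u_k\ .\label{e9}\end{equation}
The real function $u_0$ is constant, and hence $a_0$ is monotone. So both are bounded by $1$.

Let $k\ne0$, so that $|k|\ge1/b$. The function $y=|u_k|^2$ satisfies $y''=2|u_k'|^2+2k^2y\ge2k^2y$ and $y(\pm2c)\le1$. The maximum principle gives $y\le\cosh(\sqrt2k\eta)/\cosh(2\sqrt2kc)$, whence
$$|u_k|\le m_k:=2e^{-c|k|/2}\qquad\text{for}\quad|\eta|\le c\ .$$
The two intervals $\delta\le|\eta|\le c$ have length at least $c/2$, and $u_k''=k^2u_k$ on them. Therefore
\begin{equation}|u_k'|\le Kk^2m_k\qquad\text{for}\quad\delta\le|\eta|\le c\ .\label{e10}\end{equation}

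\medskip
{\it Step 2}. We extend (\ref{e10}) to $I=[-\delta,\delta]$. Multiply the last equation in (\ref{e9}) by $\overline{u_k}$, integrate by parts, and take real parts:
$$\int_I|u_k'|^2\le\re\big[u_k'\overline{u_k}\big]_{-\delta}^{\delta}\le Kk^2m_k^2\ .$$
By the Cauchy-Schwarz inequality, the oscillation of $u_k$ on $I$ is at most $K\sqrt\delta\,|k|m_k=K|k|m_k/\kappa$. Integrating the same equation without a multiplier gives
$$ik\int_I\rho u_k=\big[u_k'\big]_{-\delta}^{\delta}-k^2\int_Iu_k,\qquad\text{so that}\qquad\Big|\int_I\rho u_k\Big|\le K|k|m_k\ .$$
Since $\rho\ge0$ has integral $\kappa$, the last two bounds show that $\kappa|u_k|\le K|k|m_k$ on $I$. Hence $\int_I|u_k''|\le Kk^2m_k$, and (\ref{e10}) holds for all $|\eta|\le c$. Then $|a_k|\le K|k|m_k$ by (\ref{e9}). Summation over $k$ proves (i).

\medskip
{\it Step 3}. By (i) and (\ref{e8}), $|u_\eta|\le K$. Since $\rho$ is even, integration of the first equation in (\ref{e8}) yields, for $\delta\le\eta\le c$,
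$$\Big|a(\theta,\pm\eta)-a(\theta,0)\mp\frac\kappa2u(\theta,0)\Big|\le K\eta+K\kappa\delta\ .$$
This is (iii). Together with (i) it gives $|u(\theta,0)|\le K/\kappa$, and (ii) follows from $|u_\eta|\le K$.
\end{proof}

\section{The mating of real curves}\label{s3}

\subsection{Joining two halves}\label{s31}
Let $C_1,C_2$ be monotone curves of degree $d$ through $\op$, of the same type and possibly equal. We denote the objects of section \ref{s1} associated with them by the subscripts $1$ and $2$, and the complex conjugate objects by a bar. Choose the collar coordinates so that the sequences $(\theta_j)$ of the two curves coincide.

For small $v=(v^1,v^2)\in\C^{d-1}\times\C^{d-1}$, glue $H_1(v^1)$ to $\overline{H_2(v^2)}$ along $S$ by means of the coordinate $\zeta$. The result is a Riemann sphere $\Sigma(v)$ containing the collar $U$, with a holomorphic map $g:\Sigma(v)\to\PP^1$. Each half covers $d/2$ times the area of $\PP^1$, so $\deg g=d$. Because the types agree, $\Sigma(v)$ carries exactly one marked point $t_p$ for each $p\in\op$, and $g(t_p)=\pr(p)$. We write $w_p$ for $p$ regarded as an element of the fibre of $g^*{\mathcal L}$ at $t_p$.

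Let ${\mathcal K}_\kappa(v)$ be the real vector space of smooth sections of $g^*{\mathcal L}$ over $\Sigma(v)$ which satisfy (\ref{e7}) on $U$ and are holomorphic elsewhere. Put also
$${\mathcal K}_\infty(v)=E_1(v^1)\oplus\overline{E_2(v^2)}\ .$$
An element of ${\mathcal K}_\infty(v)$ is a pair $(w^+,w^-)$ of holomorphic sections on the two halves. Both are real on $S$, but they need not agree there. The curves $C_1$ and $C_2$ define such a pair $w^0\in{\mathcal K}_\infty(0)$.

\begin{lemma}\label{l5}
For all large $\kappa$ there are $v_\kappa$ and $w_\kappa\in{\mathcal K}_\kappa(v_\kappa)$ with $w_\kappa(t_p)=w_p$ for every $p\in\op$. They can be chosen so that, as $\kappa\to\infty$, we have $v_\kappa\to0$ and $w_\kappa\to w^0$ locally uniformly off $S$.
\end{lemma}

Convergence on varying surfaces refers to a smooth trivialization of the family $\Sigma(v)$ which is the identity outside the discs $V_m$.

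\begin{proof}
{\it Step 1}. Fix a Hermitian metric on ${\mathcal L}$, and let $\|w\|$ be the maximum of $|w|$ on $\Sigma(v)\setminus\{|\eta|<c\}$. Consider sequences $\kappa_n\to\infty$, $v_n\to v$, and $w_n\in{\mathcal K}_{\kappa_n}(v_n)$ with $\|w_n\|$ bounded.

By Lemma \ref{l4}(i) the sections $w_n$ are uniformly bounded on the whole sphere. By Montel's theorem a subsequence converges, locally uniformly off $S$, to a pair $(w^+,w^-)$ of holomorphic sections. In particular, the norms converge. By Lemma \ref{l4}(i) the derivatives of $w^\pm$ are bounded near $S$, so each of them extends continuously to $S$. By Lemma \ref{l4}(ii) the boundary values are real. Hence $(w^+,w^-)\in{\mathcal K}_\infty(v)$. Finally, letting first $n\to\infty$ and then $\eta\to0$ in Lemma \ref{l4}(iii), we obtain
\begin{equation}\re w_n(\theta,0)\pm\frac{\kappa_n}{2}\im w_n(\theta,0)\longrightarrow w^\pm(\theta)\qquad\text{for all}\quad\theta\in S\ .\label{e11}\end{equation}

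\medskip
{\it Step 2}. The space ${\mathcal K}_\infty(0)$ has dimension $2d+2$. Choose linear coordinates $\Lambda=(\Lambda_1,\dots,\Lambda_{2d+2})$ on it, each of which is a real linear function of the value of a section at a point outside $U$ and outside the discs $V_m$. This is possible by the identity theorem. The map $\Lambda$ is then defined on all the spaces ${\mathcal K}_\kappa(v)$. It is an isomorphism ${\mathcal K}_\infty(v)\to\R^{2d+2}$ for $v$ in a small closed ball about $0$, to which we restrict $v$.

There is a constant $K$ such that
\begin{equation}\|w\|\le K|\Lambda w|\qquad\text{for all large}\ \kappa,\ \text{all}\ v,\ \text{and all}\ w\in{\mathcal K}_\kappa(v)\ .\label{e12}\end{equation}
Otherwise Step 1 would produce an element of some ${\mathcal K}_\infty(v)$ which has norm one and is annihilated by $\Lambda$. On the other hand, ${\mathcal K}_\kappa(v)$ is the kernel of a real linear Cauchy-Riemann operator on a line bundle of degree $d$ over a sphere. By the Riemann-Roch theorem its dimension is at least $2d+2$. So $\Lambda:{\mathcal K}_\kappa(v)\to\R^{2d+2}$ is an isomorphism for large $\kappa$.

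Denote its inverse by $\lambda\mapsto w_\kappa(v,\lambda)$, allowing $\kappa=\infty$. For fixed finite $\kappa$, this section depends continuously on $(v,\lambda)$. Indeed, along a convergent sequence of parameters the sections are uniformly bounded, by (\ref{e12}) and Lemma \ref{l4}(i). They are precompact by elliptic regularity, and the limit is determined by its value of $\Lambda$. Similarly, if $\kappa_n\to\infty$ and $(v_n,\lambda_n)\to(v,\lambda)$, then $w_{\kappa_n}(v_n,\lambda_n)$ converges to $w_\infty(v,\lambda)$ in the sense of Step 1, including (\ref{e11}).

\medskip
{\it Step 3}. With $w=w_\kappa(v,\lambda)$, define $\Psi_\kappa(v,\lambda)\in\R^{6d-2}$ to have the following components:
\begin{itemize}
\item $w(t_p)-w_p\in\C$, for each of the $2r''$ imaginary points $p\in\op$;
\item the two numbers $\re w(t_p)\pm\frac\kappa2\im w(t_p)-w_p$, for each of the $r'$ real points $p\in\op$.
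\end{itemize}
Then $\Psi_\kappa=0$ if and only if $w(t_p)=w_p$ for all $p\in\op$. The number of real parameters $(v,\lambda)$ is $(4d-4)+(2d+2)=6d-2$.

By Step 2, the continuous maps $\Psi_\kappa$ converge uniformly on compact sets to $\Phi_{C_1}\times\overline{\Phi_{C_2}}$, written in the coordinates $(v,\lambda)$. By Lemma \ref{l2} the limit vanishes at $(0,\Lambda w^0)$ and is injective nearby. Its degree over $0$ on every small ball about that point is therefore $\pm1$. Hence $\Psi_\kappa$ has a zero in any given such ball once $\kappa$ is large. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s32}
Choose one value of $c$ for all monotone curves through $\op$. For each ordered pair $(C_1,C_2)$ of such curves of the same type, Lemma \ref{l5} gives a map
$$F_\kappa=(g,w_\kappa):\Sigma(v_\kappa)\to Y$$
of degree $d$ over $\PP^1$, whose image contains $\op$. There are $\sum_\tau M_\tau(\op,O)^2$ pairs. We show that Lemma \ref{l3} applies to all these maps at once.

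\medskip
{\it Step 1}. We first choose $h$. By Lemma \ref{l4}(i) there is $R$ such that $|w_\kappa|\le R$ on $\{|\eta|\le c\}$, for all pairs and all large $\kappa$. Let $Z$ be the union, over the monotone curves, of the compact sets $f(\PP^1\setminus\{|\eta|<c\})$. By (\ref{e3}), $Z$ is disjoint from $\R P^2$. So, for some $\varepsilon>0$, it is disjoint from the compact set
$$Q=\{|\eta|\le\varepsilon,\ |\re w|\le R+1,\ |\im w|\le\varepsilon\}\subset Y\ .$$
Take a smooth odd function $h$ which is supported in $\{|\re w|\le R+1,\ |\im w|\le\varepsilon\}$ and equals $\im w$ on $\{|\re w|\le R,\ |\im w|\le\varepsilon/2\}$. Put $J=J_{\kappa,h}$.

\medskip
{\it Step 2}. For large $\kappa$, every $F_\kappa$ is $J$-holomorphic. To see this, divide its source into three parts.

Outside the part $\{|\eta|<c\}$ of the collar, $F_\kappa$ is holomorphic in the usual sense. Its image there is close to $Z$, so it misses $Q$, and $J$ is standard outside $Q$.

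On $\{\delta\le|\eta|\le c\}$ we have $\rho=0$, so equations (\ref{e6}) and (\ref{e7}) coincide.

On $\{|\eta|\le\delta\}$, Lemma \ref{l4}(ii) gives $|\im w_\kappa|\le\varepsilon/2$. Hence $h(w_\kappa)=\im w_\kappa$, and the two equations coincide again.

\medskip
{\it Step 3}. For large $\kappa$, every $F_\kappa$ is an immersion. Outside the discs $V_m$ this holds because $g$ has no critical points. On these discs $F_\kappa$ converges, with its derivatives, to the normalization of $C_1$ or $C_2$, which is an immersion.

\medskip
{\it Step 4}. For large $\kappa$, distinct pairs give distinct images. By Lemma \ref{l4}, for $0<\eta_1\le c$ the image of $\{|\eta|\le\eta_1\}$ lies within distance $K(\kappa^{-1}+\eta_1)$ of $\R P^2$. Thus, outside $\R P^2$, the image of $F_\kappa$ converges to
$$f_1(H_1)\cup\conj f_2(H_2)\ .$$
As $C$ runs over the monotone curves, any two of the halves $f(H)$ and $\conj f(H)$ have only finitely many imaginary points in common. So the limit determines the ordered pair $(C_1,C_2)$.

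\medskip
Lemma \ref{l3} now gives (\ref{e1}). The second assertion of Theorem \ref{t1} follows from (\ref{e1}), (\ref{e5}) and the Cauchy-Schwarz inequality. \qed

\begin{remark}\label{r1}
The absence of real tangents through $O$ gives the curves of one type a common collar, on which (\ref{e7}) can be solved. The absence of solitary nodes is used in Step 1, to keep the rest of each curve away from the support of the shear. We do not know how to remove either condition.
\end{remark}

\section{The number of monotone curves}\label{s4}

\subsection{Upper bounds}
By Di Francesco and Itzykson \cite{DI}, $N_d\le A_0^d(3d-1)!$ for an absolute constant $A_0$. Since $(3d-1)!\le(3d)^{r'+2r''}$, Theorem \ref{t1} yields
$$M_d(\op,O)^2\le2^{r''}\,3^{3d}A_0^d\,d\cdot d^{\,2r'+2r''}\ .$$
This proves Theorem \ref{t2}(1).

A real map $f=(g,w):\PP^1\to Y$ of degree $d$ is hyperbolic when $g^{-1}(\R P^1)=S$. Equivalently, $g:S\to\R P^1$ has topological degree $\pm d$. In particular, hyperbolicity is an open condition on real maps. It implies (\ref{e3}), since near a real critical point the preimage of $\R P^1$ would not be contained in $S$.

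For a hyperbolic curve $b=d$, and $g$ maps the interior of $H$ onto the open hemisphere on the side $\eta>0$. So $\op$ and $O$ determine which imaginary points lie on $f(H)$. If $r'\le1$, the sequence $(\theta_j)$ is also unique up to a shift. There is then only one type of hyperbolic curves, and Corollary \ref{c1} follows from (\ref{e1}).

\subsection{Configurations with many hyperbolic curves}
To prove Theorem \ref{t2}(2), it remains to construct, for large $d$, a generic configuration lying on at least
$$\exp\big((r'+r'')\log d-{\mathcal O}(d\log\log d)\big)$$
hyperbolic curves.

\medskip
{\it Step 1}. Put
$$e=\lceil\log d\rceil,\qquad m=\Big\lfloor\frac d{e+1}\Big\rfloor,\qquad k'=\Big\lfloor\frac{3e-1}{3d-1}\,r'\Big\rfloor,\qquad k''=\Big\lfloor\frac{3e-1}{3d-1}\,r''\Big\rfloor\ .$$
Then $k'+2k''\le3e-1$, $mk'\le r'$, and $mk''\le r''$.

Let $\Gamma$ be a hyperbolic immersed rational curve of degree $e$. For instance, take $g(t)=\sum_{j=1}^e(j-t)^{-1}$ and a generic real section $w$. Let $\ell$ be a real line which misses $O$ and crosses real branches of $\Gamma$ transversally at two points $q,q'$. Away from $q,q'$, mark $k'$ real points and $k''$ conjugate pairs on the normalization of $\Gamma$.

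Form a chain $\Gamma_1,\ell_1,\Gamma_2,\ell_2,\dots,\Gamma_m,\ell_m$ of copies of $\Gamma$ and $\ell$, joining $\Gamma_j$ to $\ell_j$ at $q$, and $\ell_j$ to $\Gamma_{j+1}$ at $q'$. Attach $d-m(e+1)$ further generic real lines to $\ell_m$. We obtain a real marked stable map of genus zero and degree $d$ to $Y$. Its components are hyperbolic and immersed, and they cross transversally at the nodes of the source.

\medskip
{\it Step 2}. Let ${\mathcal N}$ be the normal bundle of this map, twisted down by the marked points. The subsheaf of sections of ${\mathcal N}$ vanishing at the nodes is the direct sum of the normal bundles of the components, twisted down by their marked points. Each summand has degree at least $-1$, so this subsheaf has $H^1=0$. Hence the deformations which fix the images of the marked points are unobstructed, and they smooth the nodes independently.

Choose small real smoothing parameters, with signs such that the positive halves of the components join each other. The smoothed map $f$ is a real immersion of $\PP^1$ into $Y$. The degrees on the real circles add up to $d$, so $f$ is hyperbolic. Mark further points on the source, to make a total of $r'$ real points and $r''$ conjugate pairs.

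\medskip
{\it Step 3}. The $m$ copies of each marked point of $\Gamma$ have the same image under $f$. Permute their labels, acting simultaneously on conjugate points. This gives $(m!)^{k'+k''}$ real marked maps with the same evaluation. They are pairwise non-isomorphic, since an immersion of $\PP^1$ is birational onto its image.

By Lemma \ref{l1} they all deform to real marked maps through one nearby generic conjugation-invariant configuration, and they remain hyperbolic. Their images are distinct curves, because a curve through a generic configuration has a unique marking. Finally,
$$m(k'+k'')\ge r'+r''-{\mathcal O}(d/\log d),\qquad\log m!\ge m\big(\log d-{\mathcal O}(\log\log d)\big)\ .$$
Therefore $(k'+k'')\log m!\ge(r'+r'')\log d-{\mathcal O}(d\log\log d)$. This completes the proof of Theorem \ref{t2}. \qed

\subsection{Example: curves of low degree}
Take a generic configuration with the largest possible number of conjugate pairs. For $d=3,4,5$ we have $N_d=12$, $620$, $87304$. By Corollary \ref{c1}, at most $3$, $24$, $295$ of these curves, respectively, are hyperbolic with respect to any given real point.

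\end{document}
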